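# Directed tight Hamiltonicity from dense links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a large directed $k$-uniform hypergraph on $n$ vertices has a tight Hamilton cycle if every $(k-1)$-tuple of distinct vertices has $(1/2+\varepsilon)n$ extensions to the left and to the right. This holds even if each edge of the cycle must come from its own host. For all $1\le d<k$, we show that the minimum $d$-degree threshold is $1-\Theta(1/(k-d))$. When $k-d$ is large and $k$ is much larger, we determine its distance from $1$ up to a factor of $2+o(1)$, by means of a local lemma for cyclic orderings with an optimal constant.

## §1. Introduction

Dirac proved that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Ghouila-Houri [8] showed the same for digraphs whose in- and out-degrees are at least $n/2$.

The hypergraph version of Dirac's theorem was first studied by Katona and Kierstead [12]. Write $\hbar_d^{(k)}$ for the minimum $d$-degree threshold for tight Hamilton cycles in $k$-graphs. Rödl, Ruciński and Szemerédi [21] proved $\hbar_{k-1}^{(k)}=1/2$. The value $\hbar_{k-2}^{(k)}=5/9$ was established in [20, 19, 13], and Lang, Schacht and Volec [15] obtained $\hbar_{k-3}^{(k)}=5/8$. In general, Han and Zhao [10] gave lower bounds of the form $1-\Theta(1/\sqrt{k-d})$, which are conjectured to be optimal. See [16] for recent work on this conjecture.

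We consider the directed problem. A *directed $k$-graph* $G$ consists of vertices and of ordered $k$-tuples of distinct vertices, its *edges*. A *tight Hamilton cycle* is a cyclic ordering of the vertices in which any $k$ consecutive vertices form an edge in that order. The *minimum $d$-degree* $\delta_d(G)$ is the least number of edges that have $d$ given distinct vertices in $d$ given coordinates. Let $\vec\hbar_d^{(k)}$ be the infimum of those $\varsigma$ for which $\delta_d(G)\ge\varsigma n^{k-d}$ forces a tight Hamilton cycle whenever the number $n$ of vertices is large. Taking all orderings of the edges of a $k$-graph shows that $\vec\hbar_d^{(k)}\ge\hbar_d^{(k)}$.

In the undirected setting a tight walk can circle inside a single edge, so that problem reduces to one about tight components and matchings. This is no longer possible for ordered edges. Put
$$\theta_m=\frac{(m-1)^{m-1}}{m^m}=\frac{1+o(1)}{em}.$$

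**Theorem 1.1.** *There is $m_0$ such that the following holds for all $1\le d<k$ and $m=k-d$.*

1. *If $m=1$, then $\vec\hbar_d^{(k)}=1/2$.*
2. *We have $1-1/m\le\vec\hbar_d^{(k)}\le1-10^{-6}/m$.*
3. *If $m\ge m_0$ and $k\ge2m$, then $1-\theta_m-o(1)\le\vec\hbar_d^{(k)}\le1-\theta_m/2$, where $o(1)\to0$ as $k\to\infty$ with $m$ fixed.*

Thus the order of magnitude is settled for all degree types, and it differs from the one conjectured for undirected hypergraphs. We do not determine the exact thresholds for $m\ge2$, and we make no progress on the undirected conjecture.

Section 2 states a stronger theorem and reduces it to three lemmata, which are proved in Sections 3–5. Section 6 contains the constructions and Section 7 some open problems.

## §2. From Ghouila-Houri to the local lemma

Let $V$ be a set of $n$ vertices and let $B_i\subseteq V^k$ for $i\in\mathbb Z_n$. An ordering $(x_i)_{i\in\mathbb Z_n}$ of $V$ is *admissible* if $(x_{i-k+1},\dots,x_i)\notin B_i$ for every $i$. For $J\subseteq[k]$, we call $B_i$ *$\eta$-thin in $J$* if every choice of the coordinates outside $J$ has at most $\eta n^{|J|}$ completions in $B_i$.

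**Theorem 2.1.** *There is $m_0$ such that for fixed $k\ge2$, $m$ and $\eta$, and for $n$ sufficiently large, each of the following conditions guarantees an admissible ordering.*

*(a) $\eta<1/2$, and every $B_i$ is $\eta$-thin in $\{1\}$ and in $\{k\}$.*

*(b) $2\le m<k$, $\eta<10^{-5}\theta_m$, and every $B_i$ is $\eta$-thin in each $m$-subset of the last $m+1$ coordinates.*

*(c) $m_0\le m\le k/2$, $\eta<\theta_m/2$, and every $B_i$ is $\eta$-thin in each $m$-subset of the last $2m$ coordinates.*

Part (a) contains the theorem of Rödl, Ruciński and Szemerédi. For $k=2$ it gives, asymptotically, Ghouila-Houri's theorem and the versions of Dirac's theorem for arbitrary orientations [9] and arbitrary colour patterns [3]. For $k=3$ it gives Lo's asymptotic solution [17] of the Bollobás–Erdős conjecture on properly coloured Hamilton cycles; see also [2]. The closest general result we know is the directed framework of Lang and Sanhueza-Matamala [14], which concerns a single host.

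Parts (b) and (c) are local lemmas in which the permitted probability does not depend on the length $k$ of the constraints. The number $\theta_m$ is Shearer's constant [22]. The last part of the next proposition shows that the constant in (c) is optimal.

**Proposition 2.2.** *Let $m\ge2$.*

1. *We have $\vec\hbar_{k-m}^{(k)}\ge1-1/m$ for all $k>m$.*
2. *We have $\liminf_{k\to\infty}\vec\hbar_{k-m}^{(k)}\ge1-\theta_m$.*
3. *If $\eta>\theta_m/2$ and first $k$ and then $n$ are sufficiently large, there are sets $B_i$ that satisfy the thinness condition of (c) and have no admissible ordering.*

Theorem 1.1 follows. For the upper bounds, let every $B_i$ consist of the $k$-tuples of distinct vertices that are not edges, and note that $\theta_m>1/(em)$. The lower bounds are Proposition 2.2 and the inequality $\hbar_{k-1}^{(k)}\ge1/2$ from [12].

To prove Theorem 2.1 we build the ordering from left to right. A *word* is a sequence of at least $k-1$ vertices, indexed by consecutive integers called *positions*. Repetitions are allowed. Its *window* at $i$ is $(x_{i-k+1},\dots,x_i)$, which is *violated* if it lies in $B_i$. A word is *valid* if none of its windows is violated. Its *end* is the subword formed by its last $k-1$ entries.

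Fix $i$, place a variable vertex $v$ in one coordinate, and fill each other coordinate with either a fixed vertex or an independent uniformly random vertex of $V$. Let $f(v)$ be the probability that the resulting tuple lies in $B_i$. We call $f$ and $1-f$ *test functions*. There are $O(n^k)$ of them. Writing $\mathbb E_W$ for the average over $W\subseteq V$, we call $W$ *$\xi$-balanced* if $|\mathbb E_Wf-\mathbb E_Vf|\le\xi$ for all test functions $f$.

**Definition 2.3.** Let $r\ge1$ and $s\ge k$ be integers and let $c,\xi,C>0$. Consider a class of valid words, called *good*. Suppose that goodness of a valid word depends only on its end, with positions read modulo $n$, and that some good word ends at position $0$. The class is *flexible* if every good word $x$ satisfies the following.

**(F1)** For every good word $x'$ ending at the same position, at least $cn^s$ sequences $u\in V^s$ make both $xu$ and $x'u$ good.

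**(F2)** For every $y\in V$, at least $cn^{r+s}$ pairs $(u,u')\in V^r\times V^s$ make $xuyu'$ good.

**(F3)** For every $F\subseteq V$ with $|F|\le n^{2/3}$, one can append at most $r+s+1$ distinct vertices outside $F$ to $x$ and obtain a good word $x'$ with the following property. For all $y,z\notin F$, at least $cn^{r+s}$ pairs $(u,u')\in V^r\times V^s$ make both $x'uyu'$ and $x'uzu'$ good.

**(F4)** Let $W$ be $\xi$-balanced with $|W|\ge\sqrt n/2$, let $\omega\colon V\to[0,1]$, and let $n^{1/8}\le L\le2n^{1/8}$. Then $x$ extends to a good word by $L$ distinct vertices of $W$ whose total weight is at most $L\,\mathbb E_W\omega+C$.

**Lemma 2.4 (Assembly).** *Fix $k,r,s,c,\xi,C$ and let $n$ be sufficiently large. If there is a flexible class, then there is an admissible ordering.*

**Lemma 2.5 (Semidegree).** *Under (a), for large $n$ there is a flexible class whose parameters do not depend on $n$ or on the $B_i$.*

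**Lemma 2.6 (Look-ahead).** *The same holds under (b) and under (c).*

Together these imply Theorem 2.1.

## §3. The assembly lemma

The proof is a form of the absorption method of Rödl, Ruciński and Szemerédi [21].

*Proof of Lemma 2.4.* We reserve vertices as we go and call the others *fresh*. The first three stages reserve $O(\sqrt n\log n)$ vertices. During these stages, at least half of the sequences counted in (F1)–(F3) therefore consist of distinct fresh vertices.

**Stage 1: a funnel.** Let $\mathcal E_0$ be the set of good ends at position $0$. Given a set $\mathcal E_j$ of good ends at position $js$, cover it by $\lceil|\mathcal E_j|/2\rceil$ pairs. A sequence $u\in V^s$ *serves* a pair if it extends both members to good words.

By (F1) and averaging, some sequence of distinct fresh vertices serves a $c/2$-fraction of the pairs not yet served. Reserve its vertices and repeat. After $O(\log n)$ repetitions all pairs are served. Let $\mathcal E_{j+1}$ consist of the ends of the chosen sequences, so that $|\mathcal E_{j+1}|\le\lceil|\mathcal E_j|/2\rceil$.

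After $O(\log n)$ rounds, and at least one, a single end $x^*$ remains, at some position $p$. Let $U$ be the set of reserved vertices outside $x^*$, so $|U|=O(\log^2n)$. Then:

$(*)$ Every good end at position $0$ extends to a valid word that ends in $x^*$ and has distinct vertices of $U$ at positions $1,\dots,p-k+1$.

**Stage 2: absorbers.** We extend $x^*$ to the right, leaving some positions empty. Apply (F3) to the current word, with $F$ the set of reserved vertices, and reserve the appended vertices. Let $Y$ and $Z$ be nonempty sets of fresh vertices. By averaging, one pair $(u,u')$ consisting of distinct fresh vertices works for a $c/2$-fraction of $Y\times Z$. Append $u$, an empty position and $u'$, and reserve the vertices of $u$ and $u'$.

We call the empty position a *slot*. Its *options* are the vertices $y$ for which $x'uyu'$ is good. They include at least $c|Y|/2$ vertices of $Y$ and at least $c|Z|/2$ vertices of $Z$. As $s\ge k$, the new end does not depend on the option, and different slots can be filled independently.

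An *absorber* is built as follows. For its first slot take $Y$ and $Z$ to be the set of all fresh vertices. Its option set $Z_1$ has size $\Omega(n)$. For $j\ge2$, let $Z$ be the fresh part of $Z_1$ and let $Y$ be the set of fresh vertices outside $Z_1\cup\dots\cup Z_{j-1}$. If $Y$ is empty, stop. Otherwise create a slot with option set $Z_j$, and reserve a fresh *proxy* $z_j\in Z_1\cap Z_j$. Since $|Y|$ decreases geometrically, we stop after $O(\log n)$ slots.

For every vertex $v$ that is still fresh, the slots can be filled with exactly $v$ and the proxies. Indeed, if $v\in Z_j$, put $v$ into slot $j$, put $z_j$ into the first slot when $j\ne1$, and put the remaining proxies into their own slots. We build $g=\lceil\sqrt n\rceil$ absorbers in succession.

**Stage 3: detours.** For each $y\in U$ in turn, apply (F2) to the current word twice, once with $y$ and once with a fresh vertex. This gives two alternative good extensions of equal length. By (F1), continue both with a common sequence. All vertices involved other than $y$ are chosen distinct and fresh, and are then reserved.

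**Stage 4: a long path.** Each absorber occupies one more position than it reserves vertices. Hence the number of fresh vertices now exceeds the number of remaining positions up to $n$ by at least $g-O(\log^2n)$. Split these positions into intervals with lengths in $[n^{1/8},2n^{1/8}]$. We fill the intervals in order using (F4), where $W$ is the current set of fresh vertices. Throughout, $|W|\ge\sqrt n/2$.

It remains to keep $W$ balanced. Put $\alpha=\log^2n$ and
$$\Xi(W)=\frac1\alpha\log\sum_f\exp\big(\alpha(\mathbb E_Vf-\mathbb E_Wf)\big),$$
where $f$ ranges over the test functions. The set $W$ is $\Xi(W)$-balanced, and initially $\Xi(W)=o(1)$.

Let $\omega$ be the average of the test functions with weights proportional to the terms of this sum. Let $X$ be the set of $L$ vertices supplied by (F4), and put $\epsilon=L/(|W|-L)$. We have
$$\mathbb E_{W\setminus X}f=\mathbb E_Wf-\epsilon(\mathbb E_Xf-\mathbb E_Wf).$$
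Since $e^a\le1+a+a^2$ for $|a|\le1$, it follows that
$$\Xi(W\setminus X)-\Xi(W)\le\epsilon(\mathbb E_X\omega-\mathbb E_W\omega)+\alpha\epsilon^2\le\epsilon(C/L+\alpha\epsilon)=O(\epsilon n^{-1/8}).$$
The values of $\epsilon$ sum to $O(\log n)$. So $\Xi$ stays $o(1)$ and we reach position $n$.

**Stage 5: closing the cycle.** The end at position $n$ is good. Regard it as an end at position $0$ and fill the first positions using $(*)$. Choose the alternatives in Stage 3 so that every vertex of $U$ is placed exactly once.

Only the slots are now empty. The unplaced vertices are the proxies and some vertices that were fresh after Stage 2. There are as many positions as vertices, so exactly $g$ vertices are of the second kind. Giving one to each absorber completes an admissible ordering. ∎

## §4. The semidegree lemma

We use random walks driven by perfect fractional matchings, in the spirit of Cuckler and Kahn [4]; see also [11]. Here each $(k-2)$-tuple has its own matching.

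**Fact 4.1.** *Consider a bipartite graph with parts of size $N$ and minimum degree at least $(1/2+\varepsilon)N$. Its edges can be given weights in $[\varepsilon/N,\,3/(\varepsilon N)]$ that sum to $1$ at every vertex.*

*Proof.* Put weight $\varepsilon/N$ on each edge. This leaves a demand in $[1-\varepsilon,1]$ at each vertex, with equal totals on the two sides. Give each edge capacity $2/(\varepsilon N)$. By the max-flow min-cut theorem it suffices to show, for subsets $X$ and $Y$ of the two parts, that
$$\frac{2e(X,Y)}{\varepsilon N}\ge\operatorname{dem}(X)-\operatorname{dem}(\overline Y)=\operatorname{dem}(Y)-\operatorname{dem}(\overline X).$$
The right-hand side is at most $\min\{|X|,|Y|\}$, and it is positive only if $|X|+|Y|>(1-\varepsilon)N$. In that case each vertex of the smaller set has at least $\varepsilon N/2$ neighbours in the larger one. ∎

*Proof of Lemma 2.5.* Call every valid word good, and put $\varepsilon=\xi=(1/2-\eta)/2$ and $s=k$. Let $W$ be $\xi$-balanced and $N=|W|$. At every position, each $(k-1)$-tuple has at least $(1/2+\varepsilon)N$ permitted extensions in $W$ on either side. Any two ends therefore have at least $2\varepsilon N$ common extensions to the right. With $W=V$ this gives (F1).

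For each $i$ and $\mathbf b\in W^{k-2}$, apply Fact 4.1 to the pairs $(a,v)\in W^2$ with $(a,\mathbf b,v)\notin B_i$. Call the weights $M_{i,\mathbf b}(a,v)$. Consider the random walk that continues the end $(a,\mathbf b)$ by $v$ at position $i$ with probability $M_{i,\mathbf b}(a,v)$. It creates no violated window, and it preserves the uniform distribution on $W^{k-1}$.

Two copies of the walk can be coupled to choose the same vertex with probability at least $2\varepsilon^2$ in each step. After $k-1$ consecutive such steps their ends agree. So, from any start, the distribution of the end approaches the uniform one in total variation, at an exponential rate depending only on $k$ and $\varepsilon$.

Take $W=V$ and any $y,z\in V$. By thinness in $\{1\}$, at least a $2\varepsilon$-fraction of all ends at a given position can be followed by both $y$ and $z$. For a suitable constant $r$, the walk from $x$ is at such an end after $r$ steps with probability at least $\varepsilon$. Each trajectory has probability at most $(3/(\varepsilon n))^r$. Hence $\Omega(n^r)$ sequences $u$ make both $xuy$ and $xuz$ valid. Together with (F1), this proves (F2), and (F3) with $x'=x$.

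For (F4), append $k-1$ distinct vertices of $W$ greedily and then run the walk until $L$ vertices have been added. The expected total weight is $L\,\mathbb E_W\omega+O(1)$. A repetition has probability $O(L^2/N)=o(1/L)$, so conditioning on its absence changes the expectation by $o(1)$. ∎

## §5. The look-ahead lemma

Put $\gamma=1/m$ and $\lambda=1/(1-\gamma)$, so that $\lambda^{m-1}=\gamma/\theta_m$. In case (b), let $q=m$ and $\kappa=10^{-5}$. In case (c), let $q=100$, fix $\kappa$ with $\eta/\theta_m<\kappa<1/2$, and assume $m\ge200$. In both cases
$$\eta/\theta_m<\kappa<1/2\qquad\text{and}\qquad\gamma\kappa\le1/100.$$

### 5.1. A potential

We use a potential based on conditional expectations, of the kind introduced by Erdős and Selfridge [5] and used for forbidden words by Miller [18].

A *plan* for a word prescribes the vertices at finitely many later positions. The other later positions are *free*. Suppose the word ends at position $i$. For $j>i$, let $\ell(j)$ be the number of free positions in $(i,j]$. Let $p_j$ be the probability that the window at $j$ is violated when the free positions are filled independently and uniformly from $V$. Define
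$$\Phi=\#\{\text{violated windows of the word}\}+\sum_{j>i,\ \ell(j)<m}\lambda^{\ell(j)}p_j.$$
If $\Phi<1$, the word is valid and all terms with $\ell(j)=0$ vanish. Appending a prescribed vertex does not change $\Phi$.

Call a word *good* if $\Phi<1/2$ for the empty plan. For valid words this depends only on the end. A uniformly random end has expected potential at most $m\lambda^{m-1}\eta=\eta/\theta_m<1/2$, so good words exist.

All our plans have the same form. Counting from the moment the plan is adopted, the prescribed positions directly follow the free positions numbered $m,m+q,m+2q,\dots$, up to some point. Adopting such a plan does not change $\Phi$.

A *step* fills the next free position. Suppose that position $i+1$ is free and that $\Phi<1$. If $\Phi'(v)$ denotes the potential after appending $v$, then
$$\mathbb E_V\Phi'=(1-\gamma)\Phi+\lambda^{m-1}\sum_{\ell(j)=m}p_j.$$
The last sum has $b\in\{1,2\}$ terms. We call the step *ordinary* if $b=1$. Only steps $1,q+1,2q+1,\dots$ of a plan can have $b=2$, and only the first if there is a single prescription.

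If $\ell(j)=m$, then $(i,j]$ consists of $m$ free and at most $\lceil m/q\rceil$ prescribed positions. So thinness gives $p_j\le\eta$. Moreover, $\Phi'$ is a combination of at most $2m$ test functions with coefficients at most $e$. Put $\zeta=\gamma(\kappa-\eta/\theta_m)/2$. For small enough $\xi$, every $\xi$-balanced set $W$ then satisfies
$$\mathbb E_W\Phi'\le(1-\gamma)\Phi+b\gamma\kappa-\zeta.\tag{5.1}$$
As $\Phi'\ge0$, at least $\zeta|W|/2$ vertices of $W$ give
$$\Phi'\le(1-\gamma)\Phi+b\gamma\kappa.\tag{5.2}$$

The same argument applies to two words that end at the same position, have the same prescribed positions, and both have potential below $1$. If $\Sigma$ is the sum of their potentials, then at least $\zeta|W|/2$ vertices, appended to both, give
$$\Sigma'\le(1-\gamma)\Sigma+2b\gamma\kappa.\tag{5.3}$$

### 5.2. Merging, covering and switching

Take $W=V$ and $r=m$. Choose $s\ge k$ so large that $s$ ordinary steps obeying (5.3) bring any $\Sigma<2$ below $1$. We also require that $s$ ordinary steps obeying (5.2) bring any $\Phi<1$ below $1/2$, and below $1/26$ in case (b).

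For (F1), we start with $\Sigma<1$, and (5.3) preserves this. After $s$ steps the two words have the same end and hence the same potential. So both are good.

For (F2), adopt the plan that prescribes only $y$, and use (5.2). The potential stays below $1/2+2\gamma\kappa<1$, and the final word is good by the choice of $s$.

For (F3), take $y,z\notin F$ and two copies of $x$, with the plans prescribing $y$ and $z$ respectively. A *run* appends up to $r+s$ distinct vertices outside $F\cup\{y,z\}$ to both copies, obeying (5.3) in every step. It *fails*, and stops, if one of the two potentials reaches $1$. The first step increases $\Sigma$ by at most $4\gamma\kappa\le0.04$, and all later steps are ordinary. So throughout a run
$$\Sigma\le\max\{2\Phi(x)+0.04,\ 2\kappa\}<1.04.\tag{5.4}$$

Suppose first that no run fails, for any $y,z\notin F$. Then each pair $y,z$ has at least $(\zeta n/4)^{r+s}$ complete runs. Each finishes with $\Sigma<1$ and equal ends, so (F3) holds with $x'=x$.

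Now suppose that some run fails. By (5.4), its other copy has potential below $0.04$. Keep that copy. If its prescribed vertex has not been placed yet, reach it by at most $m-1$ ordinary steps obeying (5.2), using new vertices outside $F$, and place it. The resulting word $x'$ satisfies
$$\Phi(x')<0.04+\tfrac12\big(1-(1-\gamma)^{m-1}\big)<0.36.$$
By (5.4) applied to $x'$, every run from $x'$ has $\Sigma<1$ and cannot fail. The previous paragraph now applies to $x'$ and proves (F3).

### 5.3. Light extensions

For (F4) we need one inequality in each case. In case (b) we use a theorem of Feige, whose relevance to perfect matchings goes back to [1, 7].

**Theorem 5.1 (Feige [6]).** *If $w_1,\dots,w_T$ are independent nonnegative random variables of mean $1$, then $\mathbb P(w_1+\dots+w_T<T+1)\ge1/13$.*

In case (c) we use the following lemma, which determines $m_0$ and is proved in Section 5.4. Put $t=1/100$.

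**Lemma 5.2.** *There are $m_0$ and $A$ such that the following holds for $m\ge m_0$ and $\gamma=1/m$. For every nonnegative random variable $w$ of mean $1$, there is a function $h\colon\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$, has $h(A)=1$, and satisfies*
$$\mathbb E\,h\big(\sigma+\gamma(1+t-w)\big)\ge(1-\gamma)h(\sigma)+\gamma\big(\tfrac12+\tfrac{3t}4\big)\quad\text{for all }\sigma>0.$$

Let $x,W,\omega,L$ be as in (F4). Let $\omega_0$ be the $L$th smallest weight in $W$, and put
$$\omega_1=\mathbb E_W(\omega-\omega_0)^+\le\mathbb E_W\omega-\omega_0+L/|W|.$$
Set $w=(\omega-\omega_0)^+/\omega_1$, or $w=1$ if $\omega_1=0$. Then $\mathbb E_Ww=1$ and $\omega\le\omega_0+\omega_1w$ on $W$.

Our extension has three parts. It begins with $s$ ordinary steps obeying (5.2). It continues with $N$ steps of a plan with $N/q-O(1)$ prescriptions, all of which are placed during this part. The prescribed vertices are distinct and lie among the $L$ lightest vertices of $W$. It finishes with at least $s$ and at most $O(1)$ ordinary steps obeying (5.2). We choose $N$ divisible by $4m$ and arrange that the total length is $L$. Every step will have $\Omega(|W|)$ choices, so all vertices can be taken distinct.

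It suffices to choose the $N$ free vertices $v_1,\dots,v_N$ of the middle part so that $\Phi<1$ throughout and
$$\sum_jw(v_j)\le(1+1/q)N+O(1).\tag{5.5}$$
Indeed, the final word is then good. As $L=(1+1/q)N+O(1)$, the total weight is at most $L(\omega_0+\omega_1)+O(1)\le L\,\mathbb E_W\omega+O(1)$.

We keep $\Phi$ below a moving *ceiling*. Suppose that $\Phi<H\le1$ before a step, and that $H'\colon W\to(-\infty,1]$ satisfies
$$\mathbb E_WH'\ge(1-\gamma)H+b\gamma\kappa.\tag{5.6}$$
By (5.1), the function $\Phi'-H'\ge-1$ has mean at most $-\zeta$. So at least $\zeta|W|$ vertices give $\Phi'<H'$.

*Case (b).* Split the $N$ steps into blocks of $T=4m$. We maintain $\Phi<1/26$ between blocks, which holds initially by the choice of $s$. Given the first $j$ vertices of a block, let $P_j$ be the probability that its $w$-sum is below $T+1$ when the remaining vertices are independent and uniform in $W$. Use the ceilings
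$$H_j=\lambda^{-j}\Big(P_j-\frac{T-j}{26T}\Big).$$
Theorem 5.1 gives $H_0\ge1/26$. Since $\lambda^T\le4^4$, we have
$$\mathbb E_WH_{j+1}-(1-\gamma)H_j=\frac{\lambda^{-j-1}}{26T}\ge\frac{\gamma}{104\cdot256}\ge2\gamma\kappa,$$
so (5.6) holds. At the end of the block, $0\le\Phi<\lambda^{-T}P_T$. This forces $P_T=1$ and $\Phi<e^{-4}<1/26$. So each block has $w$-sum below $T+1\le(1+1/q)T$, which gives (5.5).

*Case (c).* Here $t=1/q$. Take $h$ from Lemma 5.2, applied to the distribution of $w$ on $W$. Define
$$\sigma_0=A,\qquad\sigma_j=\sigma_{j-1}+\gamma\big(1+t-w(v_j)\big),\qquad e_j=\frac{\gamma}{2q}\big((j-1)\bmod q\big),$$
and use the ceilings $H_j=h(\sigma_j)-e_j$. Initially $H_0>1/2>\Phi$. As long as $0\le\Phi<H_j$, we have $\sigma_j>0$.

If $b_j$ is the value of $b$ in step $j$, then $e_j-e_{j-1}+b_j\gamma/2\le\gamma(1+t)/2$. Hence Lemma 5.2 gives
$$\mathbb E_WH_j\ge(1-\gamma)H_{j-1}+b_j\gamma/2+\gamma\big(t/4-e_{j-1}\big).$$
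As $e_{j-1}\le\gamma/2\le t/4$, this implies (5.6). Finally, $\sigma_N>0$ means $\sum_jw(v_j)<(1+t)N+Am$, which is (5.5).

This proves Lemma 2.6, subject to Lemma 5.2.

### 5.4. Proof of Lemma 5.2

Let $\beta>0$ be a small absolute constant. All implied constants in this proof are absolute and independent of $\beta$. Put $X=\gamma w$ and $D=\gamma(1+t)$.

The intervals $(\beta^{j+1},\beta^j]$ with $1\le j\le\lceil1/\beta\rceil$ are disjoint. So one of them, say $(\beta\epsilon,\epsilon]$, satisfies
$$\mathbb E[X;\ \beta\epsilon<X\le\epsilon]\le\beta\gamma.\tag{5.7}$$
Choose $m_0$ so large that $D\le\beta\epsilon$ for every possible $\epsilon$. Let $\nu(\sigma)=m\,\mathbb P(X>\max\{\sigma,\epsilon\})$ for $\sigma\ge0$, and let $\nu(\sigma)=0$ for $\sigma<0$. On $[0,\infty)$, the function $\nu$ is nonincreasing and at most $1/\epsilon$. Its integral is $\mu=m\,\mathbb E[X;\ X>\epsilon]\le1$.

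The linear Volterra equation
$$(t+\mu)f(\sigma)=\int_0^\sigma f(\tau)\nu(\sigma-\tau)\,d\tau+1-\int_0^\sigma f(\tau)\,d\tau$$
has a bounded kernel, and hence a continuous solution $f$ on $[0,\infty)$. Note that $f(0)=1/(t+\mu)>\beta$. Suppose that $f>0$ on $[0,a]$. Put
$$K=\Big(\int_0^af\Big)^{-1},\qquad\varphi=Kf\,\mathbf 1_{[0,a]},\qquad h(\sigma)=\int_{-\infty}^\sigma\varphi.$$
Then
$$(t+\mu)\varphi-\varphi*\nu=K-h\qquad\text{on }[0,a].\tag{5.8}$$

**Claim 5.3.** *We have $K\ge1/2+t$.*

*Proof.* We work in $L^2[0,a]$. Let $\psi=\varphi*\nu+(1-\mu)\varphi$. By Young's inequality $\|\psi\|\le\|\varphi\|$, and therefore $\langle\varphi,\varphi-\psi\rangle\ge\|\varphi-\psi\|^2/2$. Equation (5.8) reads $t\varphi+(\varphi-\psi)=K-h$. Taking the inner product with $\varphi=h'$ gives
$$K-\tfrac12\ge t\|\varphi\|^2+\tfrac12\|\varphi-\psi\|^2.$$
This suffices if $\|\varphi\|\ge1$. Otherwise take the inner product with $(\frac12-h)\varphi$, which has norm at most $1/2$. This gives
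$$\frac1{12}=\int_0^1(K-y)\big(\tfrac12-y\big)\,dy\le\tfrac12\big(t+\|\varphi-\psi\|\big).$$
Hence $K-\frac12\ge\frac12(\frac16-t)^2>t$. ∎

By the claim, $\int_0^af\le2$ whenever $f>0$ on $[0,a]$. So $f$ takes the value $\beta$ at a first point $a\le A:=2/\beta$. Fix this $a$ and the corresponding $K$, $\varphi$ and $h$. The Volterra equation at $a$ gives $1/K\ge1-(t+\mu)\beta$, so $K\le2$ and $\varphi(a)\le2\beta$.

Evaluating (5.8) at a maximum of $\varphi$ shows that $\varphi\le K/t=O(1)$. As $\nu$ has total variation at most $2/\epsilon$, the function $\varphi*\nu$ is $O(1/\epsilon)$-Lipschitz. By (5.8), so is $\varphi$ on $[0,a]$. Its only jumps are an upward one at $0$ and a downward one of size $O(\beta)$ at $a$.

For $\sigma>a$ we have $(\varphi*\nu)(\sigma)\le(\varphi*\nu)(a)$. So for all $\sigma>0$,
$$(t+\mu)\varphi(\sigma)-(\varphi*\nu)(\sigma)\ge K-h(\sigma)-O(\beta).\tag{5.9}$$

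Fix $\sigma>0$ and put $\Delta=h(\sigma+D-X)-h(\sigma)$. There are three ranges of $X$.

- If $X\le\beta\epsilon$, then $|D-X|\le\beta\epsilon$. On an interval of this length $\varphi$ decreases by at most $O(\beta)$. Hence $\Delta\ge\varphi(\sigma)(D-X)-O(\beta)(D+X)$.
- If $\beta\epsilon<X\le\epsilon$, then $D\le X$, so $\Delta\ge\varphi(\sigma)(D-X)-O(X)$.
- If $X>\epsilon$, then $\Delta\ge h(\sigma-X)-h(\sigma)$. The expectation of this bound over the range $X>\epsilon$ is $-\gamma(\varphi*\nu)(\sigma)$.

Since $\mathbb P(X>\epsilon)\le\gamma/\epsilon\le\beta$, we have $\mathbb E[D-X;\ X\le\epsilon]=\gamma(t+\mu)-O(\beta\gamma)$. Combining the three ranges with (5.7) and (5.9) yields
$$\mathbb E\Delta\ge\gamma\big(K-h(\sigma)-O(\beta)\big).$$
By Claim 5.3, the lemma follows once $\beta$ is small enough. ∎

## §6. Constructions

In each construction the vertices receive labels $\chi(v)$ from a fixed finite group, distributed as evenly as possible.

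*Proof of Proposition 2.2.* For the first part, let $d=k-m$, take labels in $\mathbb Z_m$ and fix a vertex $v^*$. Delete from the complete directed $k$-graph every edge that has $v^*$ in a coordinate $j\in[m]$ and whose next $d$ labels sum to $j$. In any cyclic ordering the $d$ successors of $v^*$ have some label sum, so one of the windows has been deleted.

Now fix $d$ vertices in $d$ coordinates. If $v^*$ is not among them, only an $o(1)$-fraction of the completions is deleted. If $v^*$ is fixed in a coordinate $j\in[m]$, then one of the next $d$ coordinates is free, so the deleted fraction is at most $1/m+o(1)$. If $v^*$ is fixed elsewhere, nothing is deleted.

The other two parts share two ingredients.

*Triggers.* Let $\eta_0>\eta_1>\theta_m$. Put $\rho_j=0$ for $j\le0$, and then
$$\rho_j=\min\Big\{1,\ \eta_1\Big/\prod_{j-m<l<j}(1-\rho_l)\Big\}$$
until the value $1$ is reached. The sequence is nondecreasing. If it stayed below $1$, its limit $\rho$ would satisfy $\rho(1-\rho)^{m-1}=\eta_1$. This is impossible, as the maximum of the left-hand side is $\theta_m$. So $\rho_N=1$ for some $N$.

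For a large prime $p$, choose sets $D_j\subseteq\mathbb F_p$ of size $\lfloor\rho_jp\rfloor$. Call $j\in[N]$ a *trigger* of a sequence $(z_l)$ over $\mathbb F_p$ if $z_j\in D_j$ and $z_l\notin D_l$ for all $j-m<l<j$. Every sequence has a trigger, namely the first $j$ with $z_j\in D_j$. If $(z_{j-m+1},\dots,z_j)$ is uniformly distributed, then $j$ is a trigger with probability at most $\eta_1+O(1/p)<\eta_0$. This is a version of Shearer's construction [22].

*Filters.* Take labels in $\mathbb F_p$. Given $g\ge1$ with $p>m+g$, let $\alpha$ be a primitive root and write $\prod_{l=1}^g(T-\alpha^l)=\sum_{l=0}^ga_lT^l$. For a word $x$, put $z_j=\sum_la_l\chi(x_{j-l})$.

By the Vandermonde determinant, every nonzero multiple of this polynomial of degree below $m+g$ has more than $g$ nonzero coefficients. So every nontrivial linear combination of $z_{j-m+1},\dots,z_j$ involves at least one of any $m$ given labels at the positions $j-m-g+1,\dots,j$. Consequently, choosing these $m$ labels uniformly makes $(z_{j-m+1},\dots,z_j)$ uniform, whatever the other labels are.

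For the second part, let $k>N+m$ and $g=k-m$, and fix a vertex $v^*$. In an edge containing $v^*$, number the positions so that $v^*$ is at $0$. Delete the edge if its last position $j$ lies in $[N]$ and is a trigger. This is determined by the edge. Every cyclic ordering then has a deleted window. Any $d$ fixed vertices lose at most an $(\eta_0+o(1))$-fraction of their completions. As $\eta_0>\theta_m$ was arbitrary, the claim follows.

For the third part, choose $\eta_0$ with $\theta_m<\eta_0<2\eta$ and let $g=m$. Place blocks of $N$ positions around $\mathbb Z_n$, separated by gaps of between $2m$ and $N+4m$ positions. Split each $D_j$ into two nearly equal halves, called $0$ and $1$. The *bit* of a block is the half that contains $z_j$ at its first trigger $j$, with positions numbered from the start of the block.

For a position $i$ in a block, let $B_i$ consist of the windows for which $i$ is the first trigger of the block and its bit differs from that of the previous block. In one distinguished block, forbid equal bits instead. For positions in gaps let $B_i=\varnothing$. These sets are well defined if $k\ge3N+6m$.

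In an admissible ordering the bit would change exactly once around the cycle, so there is none. On the other hand, the bit of the previous block does not depend on the last $2m$ coordinates of the window. So for large $p$ and $n$, each $B_i$ is $(\eta_0/2)$-thin in any $m$ of these coordinates. ∎

## §7. Conclusion

We determined the codegree threshold for directed tight Hamilton cycles, and the order of magnitude of the distance from $1$ for every other degree type. Two questions remain.

**Exact thresholds.** The construction behind Proposition 2.2(3) is thin only in the last coordinates, so it does not close the factor of $2$ in Theorem 1.1(3). It does show that a better upper bound valid for position-dependent constraints must use the degree conditions in the earlier coordinates. We also do not know whether $\vec\hbar_d^{(k)}$ depends only on $k-d$, as Polcyn, Reiher, Rödl and Schülke [19] conjectured for $\hbar_d^{(k)}$.

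**Small links.** We expect Theorem 2.1(c) to hold for all $m\ge2$. The main missing ingredient is property (F4), as Lemma 5.2 is proved only for large $m$.
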